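\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\La}{\Lambda}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
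\numberwithin{equation}{section}

\title[Homological bounds for tame algebras]{Bounding the homological dimensions of tame algebras by the number of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the boundedness problem of Happel and Zacharia for tame algebras: the dimension and the global dimension of a basic tame algebra of finite global dimension are bounded in terms of its number $n$ of simple modules. The same holds for every class of algebras whose radical layers have bounded dimension. We then prove a structure theorem for tame algebras of arbitrary global dimension. The radical of such an algebra $A$ contains a central element $z$ for which $\dim A/zA$ is bounded in terms of $n$. As a consequence, the finite projective dimensions of modules with $r$ generators are bounded in terms of $n$ and $r$, and the self-injective dimension, if finite, is bounded in terms of $n$. Our method passes from a sequence of algebras to a complete limit algebra and back, and uses no classification of tame algebras.
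\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $A$ be a basic finite-dimensional algebra over an algebraically closed field, and suppose that its global dimension is finite. It is natural to ask how little one needs to know about $A$ in order to bound $\gldim(A)$. Schofield showed that the vector space dimension of $A$ is enough \cite{Sch}; see also \cite{JL1}. The number of simple modules is not enough, since Green constructed algebras with two simple modules and arbitrarily large finite global dimension \cite{Gre}. In Green's examples the number of arrows grows. Happel and Zacharia asked whether the dimension and the global dimension become bounded once the quiver is fixed \cite{HZ}.

By Drozd's theorem every algebra is either tame or wild \cite{Dro1}. Here and below we count representation-finite algebras as tame. A tame algebra has at most two arrows from one vertex to another. So for tame algebras the problem of Happel and Zacharia asks for bounds which depend only on the number of simple modules. This is the problem that we solve.

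Schofield's theorem does not apply directly, because tame algebras with a given quiver can have arbitrarily large dimension. Nor is there a classification of tame algebras that one could go through.

\subsection{Previous work}
Bounds in terms of the number $n$ of simple modules are known for classes of algebras which come with an inductive structure. The bound $2n-2$ on a finite global dimension holds for Nakayama algebras \cite{Gus} and for quasi-hereditary algebras \cite{DR}. For representation-finite algebras one has the theory of multiplicative bases \cite{BGRS}, which was recently used to show that the Cartan determinant is $1$ if the global dimension is finite \cite{Eno}. The corresponding boundedness statement for the dominant dimension is known as Yamagata's conjecture \cite{Yam}.

Large centres can be seen in several classifications of tame algebras, such as those of tame local algebras \cite{Rin} and of tame blocks \cite{Erd}. Drozd determined the tame algebras among the pure noetherian ones \cite{Dro2}; there, being finite over the centre is part of the hypothesis. In a different direction, Small, Stafford and Warfield showed that finitely generated algebras of linear growth satisfy a polynomial identity \cite{SSW}. Our Proposition \ref{prop:branch} is a partial analogue of their theorem for complete algebras.

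\subsection{The results of this paper}
All bounds below are independent of the base field. We write $J$ for the radical of $A$.

\subsubsection{A motivating example}
The algebras
\[A_m=k\langle x,y\rangle/\big(x^2,\;y^2,\;(xy)^m-(yx)^m\big),\qquad m\geq 2,\]
are tame and local, and $\dim A_m=4m$. They become large in a very restricted way. The element $z=xy+yx$ is central, and $A_m/zA_m$ has dimension $4$ for every $m$. Hence $A_m$ is generated by four elements as a module over $k[z]$. As $m$ grows, the algebras $A_m$ approach the complete algebra $k\langle\!\langle x,y\rangle\!\rangle/(x^2,y^2)$, which is an order in the algebra of $2\times2$ matrices over $k(\!(z)\!)$. The trace of this matrix algebra does not vanish on the radical, and such a trace is an obstruction to finite global dimension. We show that both features, the trace and the central element, are present in every sequence of tame algebras of growing dimension with a fixed number of simple modules.

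\subsubsection{The general situation}
Our first result is the following.

\begin{theorem}\label{thm:tame gldim}
For every $n$ there are integers $D(n)$ and $G(n)$ with the following property. If $A$ is a basic tame algebra with at most $n$ simple modules and $\gldim(A)<\infty$, then $\dim A\leq D(n)$ and $\gldim(A)\leq G(n)$.
\end{theorem}

Only a weak consequence of tameness is needed here. Define the \emph{width} of $A$ to be $\max_{i\geq0}\dim J^i/J^{i+1}$. A basic tame algebra with $n$ simple modules has width at most $2n^2$. Hence Theorem \ref{thm:tame gldim} is a special case of the next result, which also applies to many wild algebras. It says that in Schofield's theorem the dimension may be replaced by the width.

\begin{theorem}\label{thm:width}
For every $w$, the basic algebras of finite global dimension and width at most $w$ have bounded dimension and bounded global dimension.
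\end{theorem}

Theorems \ref{thm:tame gldim} and \ref{thm:width} are proved in Section \ref{subsec:finite gldim}. If the global dimension is infinite, then the dimension is no longer bounded. The following structure theorem takes the place of a bound. Unlike Theorem \ref{thm:tame gldim}, it fails for algebras of bounded width; see Example \ref{ex:quantum}.

\begin{theorem}\label{thm:central}
For every $n$ there is an integer $C(n)$ such that every basic tame algebra $A$ with at most $n$ simple modules has a central element $z\in J$ with $\dim A/zA\leq C(n)$.
\end{theorem}

Theorem \ref{thm:central} is proved in two steps. We first show that a complete tame algebra is a finite module over a central power series ring (Theorem \ref{thm:complete}). The limit of a sequence of tame algebras is of this kind, so its members contain elements which are central modulo a high power of the radical. We then correct these elements to central ones (Proposition \ref{prop:lifting}).

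The Koszul complex of the central element has homology of bounded dimension, and Schofield's argument can be applied to it. This gives our last main result.

\begin{theorem}\label{thm:pd}
For all $n$ and $r$ there are integers $P(n,r)$ and $I(n)$ such that the following hold for every basic tame algebra $A$ with at most $n$ simple modules.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is an $A$-module generated by $r$ elements and $\pdim(X)<\infty$, then $\pdim(X)\leq P(n,r)$.
\item If $\idim(A_A)<\infty$, then $\idim(A_A)\leq I(n)$.
\end{enumerate}
\end{theorem}

In particular, Yamagata's conjecture holds for tame algebras of finite self-injective dimension (Corollary \ref{cor:domdim}).

Let us also say what we do not prove. We do not answer the question of Happel and Zacharia for wild algebras of unbounded width. Our bounds come from compactness arguments and are not explicit. Finally, we do not know whether $P(n,r)$ can be chosen independently of $r$.

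The sections are arranged as follows. Section \ref{sec:prelim} records the one consequence of tameness that we use and constructs limits of sequences of algebras. Section \ref{sec:width} constructs representations of complete algebras over power series rings and proves Theorems \ref{thm:tame gldim} and \ref{thm:width}. Theorem \ref{thm:central} is proved in Section \ref{sec:central} and Theorem \ref{thm:pd} in Section \ref{sec:applications}. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background and notation}
Base fields are algebraically closed, except in Proposition \ref{prop:koszul}. Modules are right modules, and $[x,y]=xy-yx$.

A \emph{complete algebra} over a field $k$ is a quotient $\La$ of the completed path algebra of a finite quiver by a closed ideal contained in the arrow ideal. Basic finite-dimensional algebras are complete algebras. We call the idempotents given by the trivial paths the \emph{vertices} of $\La$. The image $J$ of the arrow ideal is the Jacobson radical of $\La$, and $\La=\varprojlim\La/J^s$. Every module of dimension $d$ is annihilated by $J^d$.

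As a vector space $\La$ is linearly compact. Hence finite sums of closed subspaces are closed, and so are images of closed subspaces under continuous linear maps. For a closed ideal $I$ we set
\begin{equation}\label{eq:filtration}
I_0=I,\qquad I_{\ell+1}=JI_\ell+I_\ell J,\qquad\text{so that}\qquad I_\ell=\sum_{i+j=\ell}J^iIJ^j .
\end{equation}
These ideals are closed, since $JI=\sum_\alpha\alpha I$ and $IJ=\sum_\alpha I\alpha$, where $\alpha$ runs over the arrows. We have $I_\ell\subseteq J^\ell$. Hence $I_{\ell+1}=I_\ell$ only if $I_\ell=0$. We write $I^{(i)}$ for the closure of the power $I^i$.

A finite-dimensional $k$-algebra $A$ is \emph{tame} if for every $d$ there are finitely many $k[x]$-$A$-bimodules $M$, free of finite rank over $k[x]$, such that every indecomposable $A$-module of dimension $d$ is isomorphic to one of the modules $M/(x-\lambda)M$ with $\lambda\in k$. Since constant families are allowed, this includes the representation-finite algebras.

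\subsection{Counting parameters}
For a complete algebra $\La$, let $\m(\La,d)$ be the variety of $\La$-module structures on $k^d$. It depends only on $\La/J^d$. Let $\m(\La,d)_\epsilon$ be the locally closed subset of modules whose endomorphism algebra has dimension $\epsilon$.

\begin{definition}
A complete algebra $\La$ has \emph{property} (T) if
\begin{equation}\label{eq:T}
\dim\m(\La,d)_\epsilon\leq d^2-\epsilon+d\qquad\text{for all $d$ and $\epsilon$.}
\end{equation}
\end{definition}

Property (T) passes to opposite algebras and to quotients by closed ideals contained in $J$. The next lemma is well known \cite{dlP,Gei}.

\begin{lemma}\label{lem:tame T}
A basic tame algebra has property \textup{(T)}.
\end{lemma}

\begin{proof}
A module of dimension $d$ is a sum of at most $d$ indecomposables. So there are finitely many morphisms $Y\to\m(\La,d)$ with $\dim Y\leq d$ whose images together meet all $\GL_d$-orbits. Over $\m(\La,d)_\epsilon$, the nonempty fibres of the action map $\GL_d\times Y\to\m(\La,d)$ have dimension at least $\epsilon$ at every point. This gives \eqref{eq:T}.
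\end{proof}

We use property (T) only through the following inequality.

\begin{lemma}\label{lem:count}
Let $\La$ have property \textup{(T)}. Let $X$ be a finite-dimensional module, $f$ a vertex and $W\subseteq Xf$ a subspace with $WJ=0$. Suppose that an algebraic group $G$ acts linearly on $W$, and that for subspaces $U,U'\subseteq W$ an isomorphism $X/U\cong X/U'$ implies $U'\in G\cdot U$. Then
\[\left\lfloor (\dim W)^2/4\right\rfloor\leq \dim G+\dim X.\]
\end{lemma}

\begin{proof}
Every subspace of $W$ is a submodule of $X$. The Grassmannian of subspaces of dimension $\lfloor\dim W/2\rfloor$ has dimension $\lfloor(\dim W)^2/4\rfloor$. On a suitable dense open subset $Y$ of it, the modules $X/U$ define a morphism $Y\to\m(\La,d)_\epsilon$ for some $d\leq\dim X$ and some $\epsilon$. By assumption the fibres of $\GL_d\times Y\to\m(\La,d)_\epsilon$ have dimension at most $\dim G+\epsilon$. Hence $d^2+\dim Y-\dim G-\epsilon\leq d^2-\epsilon+d$.
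\end{proof}

The first consequence is the tame counterpart of Jans' theorem that representation-finite algebras have distributive ideal lattices \cite{Jan}.

\begin{lemma}\label{lem:generators}
Let $\La$ have property \textup{(T)} and $n$ vertices, and let $I\subseteq J$ be a closed ideal. Then $\dim e(I/I_1)f\leq2$ for all vertices $e$ and $f$. In particular $\dim I/I_1\leq 2n^2$.
\end{lemma}

\begin{proof}
Suppose not. Since $I_1$ is closed, we may pass to $\La/(I_1+J^s)$ for large $s$. So we may assume that $\La$ is finite-dimensional, that $JI=IJ=0$ and that $\dim eIf\geq3$. Let $X=(e\La)^a$ and $W=(eIf)^a$. An isomorphism $X/U\cong X/U'$ lifts to an automorphism of the projective cover $X$, that is, to an element of $\GL_a(e\La e)$. Since $JI=0$, this group acts on $W$ through $\GL_a(k)$. Lemma \ref{lem:count} gives $\lfloor 9a^2/4\rfloor\leq a^2+a\dim\La$, which is false for large $a$.
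\end{proof}

Taking $I=J^i$, we see that a basic tame algebra with $n$ simple modules has width at most $2n^2$.

\subsection{Limits of sequences of algebras}\label{subsec:limits}
We use ultraproducts in the way that is customary for finite-dimensional algebras \cite{JL2}. Let $(A_i)_{i\geq 1}$ be basic finite-dimensional algebras over fields $k_i$, all with the same quiver $Q$, and let $J_i$ be the radical of $A_i$. Fix a nonprincipal ultrafilter on the set of indices. The words ``for almost all $i$'' refer to this ultrafilter. The ultraproduct $K$ of the fields $k_i$ is algebraically closed.

For each $s$, the algebra $A_i/J_i^s$ is a quotient of the path algebra of $Q$ by an ideal which contains all paths of length $s$. Hence the ultraproduct of these algebras is a quotient of $KQ$ of the same kind. The inverse limit over $s$ is a complete $K$-algebra $\La$, which we call the \emph{limit} of the sequence. By construction, $\La/J^s$ is the ultraproduct of the algebras $A_i/J_i^s$.

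By \L o\'s's theorem, a first-order statement about the structure constants holds for $\La/J^s$ if and only if it holds for almost all $A_i/J_i^s$. The dimension of a constructible set is definable in families over algebraically closed fields. So \eqref{eq:T} is such a statement for each $d$ and $\epsilon$, and a limit of tame algebras has property (T).

\section{Algebras of bounded width}\label{sec:width}

In Section \ref{subsec:branches}, $\La$ is a complete algebra over $K$.

\subsection{Branches}\label{subsec:branches}
Let $\rho:\La\to M_d(K[[t]])$ be a homomorphism of $K$-algebras. Reducing modulo $t$ gives a module of dimension $d$, and so
\begin{equation}\label{eq:continuous}
\rho(J^d)\subseteq tM_d(K[[t]]).
\end{equation}
In particular $\rho$ is continuous and its kernel is closed.

\begin{definition}
A \emph{branch} of $\La$ is a homomorphism $\rho:\La\to M_d(K[[t]])$ of $K$-algebras, with $d\geq1$, such that $\rho(J)$ spans $M_d(K(\!(t)\!))$ over $K(\!(t)\!)$.
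\end{definition}

\begin{proposition}\label{prop:branch}
Let $N\subseteq J$ be a closed ideal which is not nilpotent. Suppose that $\dim N^{(i)}/N^{(i+1)}\leq w$ for all $i\geq1$. Then $\La$ has a branch $\rho$ with $\rho(N)\neq0$.
\end{proposition}

\begin{proof}
Put $R_i=N^{(i)}/N^{(i+1)}$. The graded algebra $\bigoplus_{i\geq1}R_i$ is generated by $R_1$. All $R_i$ are nonzero: otherwise $N^{(i)}=N^{(j)}\subseteq J^j$ for all $j\geq i$, and $N$ is nilpotent.

We first find a homogeneous element which is not nilpotent. Choose an ordered basis of $R_1$. Call a word in this basis \emph{normal} if it is not a linear combination of lexicographically smaller words of the same length. The normal words of length $i$ form a basis of $R_i$, and factors of normal words are normal. By K\"onig's lemma there is an infinite word all of whose finite factors are normal. It has at most $w$ factors of each length, so it is eventually periodic by the theorem of Morse and Hedlund \cite{MH}. All powers of its period are normal. Hence there are $p\geq1$ and $x\in N^{(p)}$ with $x^j\notin N^{(pj+1)}$ for all $j\geq1$.

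For $y\in N$ let $\ord(y)=\sup\{i\mid y\in N^{(i)}\}$, and set
\[v(y)=\lim_{j\to\infty}\big(\ord(x^jy)-pj\big)\in\{1,2,\dots,\infty\}.\]
The limit exists because the sequence is nondecreasing. We have
\begin{equation}\label{eq:v}
v(y+y')\geq\min\{v(y),v(y')\},\quad v(ya)\geq v(y),\quad v(xy)=v(y)+p,\quad v(x^j)=pj
\end{equation}
for $a\in\La$ and $j\geq1$. Let $K[[T]]$ act on $N$ from the left through $T\mapsto x$. This action does not decrease $v$. Hence $Y=N/\{y\mid v(y)=\infty\}$ is a $K[[T]]$-$\La$-bimodule, with a separated filtration by the sub-bimodules $Y_i=\{y\mid v(y)\geq i\}$.

We claim that $\dim Y_i/Y_{i+1}\leq w$. Let $y_1,\dots,y_q\in N$ represent elements of $Y_i$ which are independent modulo $Y_{i+1}$. For large $j$ all $x^jy_l$ lie in $N^{(i+pj)}$. They are independent in $R_{i+pj}$, because $x^jy\in N^{(i+pj+1)}$ implies $v(y)>i$. So $q\leq w$, as claimed.

By \eqref{eq:v}, $T$ induces injections $Y_i/Y_{i+1}\to Y_{i+p}/Y_{i+p+1}$. By the claim they are bijective for large $i$. So the associated graded module of $Y$ is finitely generated over $K[T]$. Since $K[[T]]$ is complete and $Y$ is separated, $Y$ is finitely generated over $K[[T]]$. It is torsion-free by \eqref{eq:v}, and hence free.

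Right multiplication by $x$ is not nilpotent on $Y$, since $v(x^j)<\infty$ for all $j$. Extend scalars to an algebraic closure of $K(\!(T)\!)$, and choose a composition factor of the resulting representation of $\La$ on which $x$ acts by a nonzero operator. This factor is defined over a finite extension of $K(\!(T)\!)$. Since $K$ is algebraically closed, the valuation ring of this extension has the form $K[[t]]$. The lattice $K[[t]]\otimes_{K[[T]]}Y$ induces an invariant lattice in the factor, and we obtain $\rho:\La\to M_d(K[[t]])$ with $\rho(x)\neq0$. By Burnside's theorem $\rho(\La)$ spans $M_d(K(\!(t)\!))$. The span of $\rho(J)$ is a nonzero ideal in this simple algebra, so $\rho$ is a branch.
\end{proof}

We next describe the image of a branch.

\begin{lemma}\label{lem:image}
Let $\rho$ be a branch, let $B=\rho(\La)$ and let $Z$ be the centre of $B$.
\begin{enumerate}[label=(\alph*)]
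\item The algebra $B$ is prime and infinite-dimensional, and every nonzero ideal of $B$ has finite codimension.
\item The ring $Z$ is a domain with normalization of the form $K[[\tau]]$. The algebra $B$ is a finitely generated torsion-free $Z$-module, and $B\otimes_ZK(\!(\tau)\!)$ is a central simple $K(\!(\tau)\!)$-algebra.
\item For every nonzero ideal $I$ of $B$ we have $\tau^hK[[\tau]]\subseteq Z\cap I$ for all large $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B$ spans $M_d(K(\!(t)\!))$, it is prime and $Z$ consists of scalar matrices. By the theorem of Formanek and Razmyslov there is a multilinear polynomial with integer coefficients whose values on $d\times d$ matrices over any field are scalar and not all zero \cite[\S1.4]{Row}. By multilinearity it takes a nonzero value $s$ on $\rho(J)$. Then $s\in\rho(J)\cap Z$, and $s\in tK[[t]]$ by \eqref{eq:continuous}.

By continuity $K[[s]]\subseteq Z$. As $M_d(K[[t]])$ is a finitely generated free $K[[s]]$-module, so are $B$ and $Z$. Thus $Z$ is a complete local domain of dimension one with residue field $K$. Its normalization is therefore of the form $K[[\tau]]$ and is finite over $Z$. The prime algebra $B[1/s]$ is finite-dimensional over $K(\!(s)\!)$. So it is simple, with centre $Z[1/s]=K(\!(\tau)\!)$. This proves (b).

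A nonzero ideal $I$ of $B$ generates $B[1/s]$, so it contains $s^a$ for some $a$. This proves (a). Since $K[[\tau]]$ is finite over $Z$, we have $\tau^hK[[\tau]]\subseteq s^aZ$ for large $h$, which is (c).
\end{proof}

\subsection{Finite global dimension}\label{subsec:finite gldim}
We need a theorem of Lenzing: in a finite-dimensional algebra of finite global dimension, every nilpotent element is a sum of commutators \cite{Len}.

\begin{proof}[Proof of Theorem \ref{thm:width}]
By Schofield's theorem, which is also the case $z=0$ of Proposition \ref{prop:koszul} below, it is enough to bound the dimension. Suppose that $A_i$ are basic algebras of finite global dimension and width at most $w$, with $\dim A_i\to\infty$. They have at most $w$ vertices and at most $w$ arrows, so we may assume that they have the same quiver. Let $\La$ be their limit.

The Loewy lengths of the $A_i$ tend to infinity. Hence $1\leq\dim J^s/J^{s+1}\leq w$ in $\La$ for all $s$. By Proposition \ref{prop:branch} with $N=J$, there is a branch $\rho:\La\to M_d(K[[t]])$.

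By Lenzing's theorem, the radical of $A_i/J_i^s$ lies in the span of the commutators. By \L o\'s's theorem the same is true for $\La/J^s$. So $J\subseteq[\La,\La]+J^s$ for all $s$. With \eqref{eq:continuous} we get
\[\tr\rho(J)\subseteq\tr\rho(J^s)\subseteq t^{\lfloor s/d\rfloor}K[[t]]\qquad\text{for all $s$.}\]
Hence the trace vanishes on $\rho(J)$. This is impossible, because $\rho(J)$ spans $M_d(K(\!(t)\!))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame gldim}]
By Lemmas \ref{lem:tame T} and \ref{lem:generators} the width of $A$ is at most $2n^2$. Now apply Theorem \ref{thm:width}.
\end{proof}

\section{Central elements of tame algebras}\label{sec:central}

\subsection{Complete algebras}
Throughout this subsection $\La$ is a complete $K$-algebra with $n$ vertices and with property (T). Our aim is the following theorem.

\begin{theorem}\label{thm:complete}
There is a central element $z\in J$ such that $\La$ is a finitely generated $K[[z]]$-module and $\La[1/z]$ is a separable $K(\!(z)\!)$-algebra.
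\end{theorem}

Here $K[[z]]$ denotes a formal power series ring acting through $z$, and the zero algebra counts as separable. We first prove the theorem modulo the ideal
\[N=J\cap\bigcap_\rho\ker\rho,\]
where $\rho$ runs over all branches. We then show that $N$ is finite-dimensional. Put $B=\La/N$. We call a vertex $e$ \emph{long} if $\rho(e)\neq0$ for some branch $\rho$.

\begin{lemma}\label{lem:B}
There is a central element $z$ in the radical of $B$ such that $B$ is a finitely generated $K[[z]]$-module and $B[1/z]$ is separable over $K(\!(z)\!)$. For every long vertex $e$, multiplication by $z$ is injective on $eBe$.
\end{lemma}

\begin{proof}
Let $\fp_1,\dots,\fp_q$ be distinct kernels of branches. They are prime ideals which do not contain $J$, and they are pairwise incomparable by Lemma \ref{lem:image}(a). Hence the closed ideal
\[H_j=J\cap\bigcap_{i\neq j}\fp_i\]
is not contained in $\fp_j$. In $\La/(J\cap\fp_1\cap\dots\cap\fp_q)$ the images of $H_1,\dots,H_q$ are nonzero closed ideals, and their sum $I$ is direct. Each summand contributes to $I/I_1$, so $q\leq 2n^2$ by Lemma \ref{lem:generators}. We may therefore assume that $\fp_1,\dots,\fp_q$ are all the kernels. Writing $B_j=\La/\fp_j$, we have an embedding
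\[B\subseteq\La/J\times B_1\times\dots\times B_q .\]

Let $\tau_j$ be as in Lemma \ref{lem:image} for $B_j$. Choose a large $h$ which is not divisible by the characteristic. By Lemma \ref{lem:image}(c), the image of $H_j$ in $B_j$ contains $\tau_j^hK[[\tau_j]]$. Hence $z=(0,\tau_1^h,\dots,\tau_q^h)$ is a central element in the radical of $B$, and $B[1/z]=\prod_jB_j[1/z]$. Each $B_j$ is finitely generated over $K[[z]]$, and hence so is $B$. Each $B_j[1/z]$ is central simple over $K(\!(\tau_j)\!)$, which is a separable extension of $K(\!(\tau_j^h)\!)$. So $B[1/z]$ is separable. If there are no branches, then $B=\La/J$ and $z=0$.

Let $e$ be long. An element of $e\La e$ outside $J$ is invertible in $e\La e$, so it does not lie in all $\fp_j$. Thus $eBe$ embeds in $\prod_jB_j$, on which $z$ acts injectively.
\end{proof}

The next step is the main use of tameness. We build a five subspace problem from five modules of very different lengths. Similar constructions show that the classification of invariant subspaces of nilpotent operators is wild \cite{RS}.

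\begin{proposition}\label{prop:conormal}
The space $N/N^{(2)}$ is finite-dimensional.
\end{proposition}

\begin{proof}
We may replace $\La$ by $\La/N^{(2)}$. This preserves property (T) and does not change $B$. So assume that $N^2=0$, and suppose that $eNf$ is infinite-dimensional for some vertices $e$ and $f$. We use the filtration $N_\ell$ from \eqref{eq:filtration}. By Lemma \ref{lem:generators} each $N/N_\ell$ is finite-dimensional.

If neither $e$ nor $f$ is long, then $eJ\subseteq N$ and $Jf\subseteq N$. It follows that $eN_1f=0$, which is a contradiction. Passing to the opposite algebra if necessary, we may assume that $e$ is long.

Since $\bigcap_\ell N_\ell=0$, we can choose $\ell_1<\dots<\ell_5$ with $eN_{\ell_i}f\neq eN_{\ell_i+1}f$. Put $\ell=\ell_5+1$. Next we choose positive integers $L_1<\dots<L_5$ such that
\begin{enumerate}[label=(\roman*)]
\item $J^{L_i}\cap N\subseteq N_{\ell_i+1}$ for all $i$, and
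\item if $i<j$ and $g\in e\La e$ satisfies $gJ^{L_i}\subseteq J^{L_j}+N$, then $g\in J^{\ell}+N$.
\end{enumerate}
Condition (i) holds for all large $L_i$, because $N_{\ell_i+1}$ is closed and has finite codimension in $N$. For (ii), let $z$ be as in Lemma \ref{lem:B}. Once $L_i$ is chosen, the image of $J^{L_j}$ in $B$ lies in $z^{L_i+\ell}B$ for all large $L_j$. The hypothesis of (ii) then gives $z^{L_i}g\in z^{L_i+\ell}eBe$. Cancelling $z^{L_i}$, we see that the image of $g$ lies in $z^\ell B$, as required.

Define finite-dimensional modules
\[X_i=e\La/\big(eJ^{L_i}+eN_{\ell_i+1}\big),\]
and let $W_i$ be the image of $eN_{\ell_i}f$ in $X_i$. By (i) we have $W_i\cong eN_{\ell_i}f/eN_{\ell_i+1}f\neq0$, and clearly $W_iJ=0$. For $a\geq1$ let
\[X=\bigoplus_{i=1}^5X_i^a,\qquad W=\bigoplus_{i=1}^5W_i^a,\qquad G=\GL_a(K)^5 .\]
We check the hypothesis of Lemma \ref{lem:count}.

Let $P=\bigoplus_{i=1}^5(e\La)^a$, and consider its submodules
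\[V=\bigoplus_{i=1}^5(eN_{\ell_i})^a\supseteq V'=\bigoplus_{i=1}^5(eN_{\ell_i+1})^a .\]
We identify $W$ with $(V/V')f$. For a subspace $U\subseteq W$, let $R_U$ be the kernel of the projective cover $P\to X/U$. Then
\begin{equation}\label{eq:RU}
R_U+PN=\bigoplus_{i=1}^5\big(eJ^{L_i}+eN\big)^a .
\end{equation}
Moreover, by (i), the intersection $R_U\cap PN$ is the preimage of $U$ in $V$.

Suppose that $X/U\cong X/U'$. Then there is an automorphism $g$ of $P$ with $g(R_U)=R_{U'}$. Write $g$ as a matrix over $e\La e$ acting from the left, and let $g_{ji}$ be the $a\times a$ block which maps the $i$-th summand to the $j$-th. The submodule \eqref{eq:RU} does not depend on $U$, so $g$ preserves it. We consider the three kinds of blocks.
\begin{itemize}
\item If $i<j$, then the entries of $g_{ji}$ lie in $J^\ell+N$ by (ii). Since $N^2=0$, they map $eN$ into $eN_\ell\subseteq eN_{\ell_j+1}$.
\item If $i>j$, then the entries of $g_{ji}$ map $eN_{\ell_i}$ into itself, and $eN_{\ell_i}\subseteq eN_{\ell_j+1}$.
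\item The block $g_{ii}$ acts on $(eN_{\ell_i}/eN_{\ell_i+1})^a$ through its reduction $\bar g_{ii}$ modulo $J$. This reduction is invertible, because $g$ is invertible and is block triangular modulo $J$.
\end{itemize}
Hence $g$ preserves $V$ and $V'$, and it acts on $W$ as the element $(\bar g_{11},\dots,\bar g_{55})$ of $G$. As $g(R_U\cap PN)=R_{U'}\cap PN$, this element maps $U$ to $U'$.

Since $\dim W\geq5a$, Lemma \ref{lem:count} now gives
\[\lfloor25a^2/4\rfloor\leq5a^2+a\sum_{i=1}^5\dim X_i\qquad\text{for all $a$.}\]
This is false for large $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Proposition \ref{prop:conormal} there is $c$ with $J^cN+NJ^c\subseteq N^{(2)}$. Then $J^cN^{(i)}+N^{(i)}J^c\subseteq N^{(i+1)}$ for all $i\geq1$, and so $(N^{(i)})_{2c}\subseteq N^{(i+1)}$. Applying Lemma \ref{lem:generators} to the ideals $(N^{(i)})_\ell$ with $\ell<2c$, we obtain
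\[\dim N^{(i)}/N^{(i+1)}\leq4cn^2\qquad\text{for all $i\geq1$.}\]
Every branch vanishes on $N$. By Proposition \ref{prop:branch} it follows that $N$ is nilpotent, and hence finite-dimensional.

Let $y\in J$ be a lift of the central element of Lemma \ref{lem:B}. Then $[y,\La]\subseteq N$. Choose $q>\dim N$ not divisible by the characteristic. For $a\in\La$ we have
\[[y^q,a]=\sum_{i+j=q-1}y^i[y,a]y^j\in N_{q-1}=0 .\]
So $z=y^q$ is central. Both $N$ and $B$ are finitely generated over $K[[z]]$, and $\La[1/z]=B[1/z]$. This algebra is separable over $K(\!(y)\!)$, which is separable over $K(\!(z)\!)$.
\end{proof}

\subsection{Returning to finite-dimensional algebras}
If the limit of a sequence has a central element, then the members of the sequence only have elements which are central modulo a high power of the radical. We correct such an element by means of a separability element. This is in the spirit of Maranda's lifting theorem for lattices \cite{Mar}. The difference is that here multiplication by the central element is not injective, and we control the resulting errors by a dimension count.

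\begin{proposition}\label{prop:lifting}
Let $A$ be a finite-dimensional $k$-algebra with radical $J$, and let $z_0\in J$. Let $h,b,c,r$ be positive integers, put $\ell=\dim A/J^b$, and assume that $c>b\ell$ and $r\geq3b+c+1$. Suppose that the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item $[z_0,A]\subseteq J^r$.
\item $J^b\subseteq z_0^hA+J^{b+1}$ and $J^b\subseteq Az_0^h+J^{b+1}$.
\item If $y\in J^{r-b}$ and $z_0^hy\in J^{r+b}$, then $y\in J^r$.
\item For $R=A/J^{c+1}$ there is an element $\theta=\sum_iu_i\otimes v_i$ of $R\otimes_{k[z_0]}R$ with $\sum_iu_iv_i=z_0^h$ and $a\theta=\theta a$ for all $a\in R$.
\end{enumerate}
Then $J$ contains a central element $z_1$ of $A$ with $\dim A/z_1A\leq(c+1)\ell$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the set of all $z\in z_0+J^{r-b}$ with $[z,A]\subseteq J^r$. It contains $z_0$ by (i). For $z\in\mathcal Z$, condition (ii) also holds with $z$ in place of $z_0$, since $r-b>b$. By Nakayama's lemma we get $J^b\subseteq z^hA$ and $J^b\subseteq Az^h$. It follows that
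\begin{equation}\label{eq:division}
J^r\subseteq z^hJ^{r-b}\qquad\text{and}\qquad\dim A/z^jA\leq j\ell\quad\text{for all $j\geq1$.}
\end{equation}

Let $I(z)$ be the ideal generated by $[z,A]$. Choose $z\in\mathcal Z$ for which $I=I(z)$ has minimal dimension, and let $I_j$ be as in \eqref{eq:filtration}. We claim that $I_c=0$. Granting this, we have
\[[z^{c+1},a]=\sum_{i+j=c}z^i[z,a]z^j\in I_c=0\qquad\text{for all $a\in A$,}\]
and $z_1=z^{c+1}$ is as required by \eqref{eq:division}.

To prove the claim, let $\partial=[z,-]$. The Leibniz rule gives $\partial(J^{c+1})\subseteq I_c$. In particular $\partial(z_0)=\partial(z_0-z)\in I_c$, because $r-b\geq c+1$. Therefore
\[\psi:R\otimes_{k[z_0]}R\longrightarrow I/I_c,\qquad x\otimes y\longmapsto x\,\partial(y),\]
is well defined. Lift $u_i$ and $v_i$ to $A$, and put $w=\sum_iu_i\partial(v_i)\in I$. We have $\sum_iu_iv_i\equiv z^h$ modulo $J^{c+1}$. So applying $\psi$ to $a\theta=\theta a$ yields
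\begin{equation}\label{eq:inner}
aw\equiv wa+z^h\partial(a)\pmod{I_c}\qquad\text{for all $a\in A$.}
\end{equation}

Since $w\in J^r$, we can write $w=z^hw'$ with $w'\in J^{r-b}$, by \eqref{eq:division}. Then
\[aw-wa=z^h[a,w']-[z^h,a]w',\]
and $[z^h,a]w'\in IJ^{r-b}\subseteq I_c$. Setting $z'=z+w'$, we obtain from \eqref{eq:inner} that
\begin{equation}\label{eq:improved}
z^h[z',a]\in I_c\qquad\text{for all $a\in A$.}
\end{equation}

We check that $z'\in\mathcal Z$. Clearly $z'\in z_0+J^{r-b}$, and $y=[z',a]$ lies in $J^{r-b}$. We have $z^hy\in I_c\subseteq J^{r+b}$ because $c\geq b$. We also have $(z^h-z_0^h)y\in J^{2r-2b}\subseteq J^{r+b}$ because $r\geq3b$. So $y\in J^r$ by (iii).

Now consider the two-sided ideal $Y=\{y\in A\mid J^by\subseteq I_c\}$. It contains $I_c$. By \eqref{eq:improved} and $J^b\subseteq Az^h$, it also contains $I(z')$. The space $Y/I_c$ lies in the kernel of left multiplication by $z^b$ on $A/I_c$. This kernel has the same dimension as the cokernel, which is at most $b\ell$ by \eqref{eq:division}. Hence
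\[\dim I(z')\leq\dim I_c+b\ell<\dim I_c+c .\]
If $I_c\neq0$, then the chain $I=I_0\supset I_1\supset\dots\supset I_c$ is strictly decreasing, and so $\dim I_c+c\leq\dim I$. This contradicts the choice of $z$ and proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Suppose that the theorem fails for some $n$. Then there are basic tame algebras $A_i$ with at most $n$ simple modules such that $\dim A_i/zA_i>i$ for every central element $z$ in the radical of $A_i$. By Lemma \ref{lem:generators} we may assume that they have the same quiver. Their limit $\La$ has property (T). Let $z_0\in\La$ be the central element given by Theorem \ref{thm:complete}.

Since $\La[1/z_0]$ is separable, it has a separability idempotent. As $\La$ is finitely generated over $K[[z_0]]$, we may multiply this idempotent by a sufficiently high power of $z_0$. We obtain $h\geq1$ and an element $\theta=\sum_i u_i\otimes v_i$ of $\La\otimes_{K[[z_0]]}\La$ with $\sum_iu_iv_i=z_0^h$ and $a\theta=\theta a$ for all $a\in\La$.

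The algebra $\La/z_0^h\La$ is finite-dimensional, so we can choose $b\geq1$ with $J^b\subseteq z_0^h\La$. Put $\ell=\dim\La/J^b$ and $c=b\ell+1$. The annihilator $\ann(z_0^h)$ of $z_0^h$ in $\La$ is also finite-dimensional. So we can choose $r\geq3b+c+1$ with $J^{r-b}\cap\ann(z_0^h)=0$.

With these choices $\La$ satisfies conditions (i)--(iv) of Proposition \ref{prop:lifting}. Only (iii) needs an argument. Let $y\in J^{r-b}$ with $z_0^hy\in J^{r+b}$. Since $J^{r+b}\subseteq z_0^hJ^r$, we have $z_0^hy=z_0^hy'$ for some $y'\in J^r$. Then $y-y'\in J^{r-b}\cap\ann(z_0^h)=0$.

For fixed $h,b,c,r,\ell$, the existence of an element $z_0$ of the radical satisfying (i)--(iv) is a first-order statement about the quotient by $J^{r+b}$. Hence it holds for almost all $A_i$, and almost all $A_i$ have $\dim A_i/J_i^b=\ell$. By Proposition \ref{prop:lifting}, almost all $A_i$ have a central element $z$ in the radical with $\dim A_i/zA_i\leq(c+1)\ell$. This is a contradiction.
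\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Bounds relative to a central element}
The following proposition does not involve tameness. For $z=0$ it is the result of Schofield and of Jensen and Lenzing \cite{Sch,JL1}. We apply their noetherian argument to the Koszul complex of $z$.

\begin{proposition}\label{prop:koszul}
For all $C$ and $r$ there is an integer $B(C,r)$ with the following property. Let $A$ be a finite-dimensional algebra over any field, and let $z\in J$ be central with $\dim A/zA\leq C$. Then every $A$-module $X$ which is generated by $r$ elements and has finite projective dimension satisfies $\pdim(X)\leq B(C,r)$.
\end{proposition}

\begin{proof}
Let $E=A\oplus A\xi$ be the Koszul dg algebra of $z$. Thus $\xi$ has homological degree $1$ and commutes with $A$, and $\xi^2=0$ and $d\xi=z$. Let $M=X\otimes_AE$. Since $z\in J$, the module $S=A/J$ is a left dg $E$-module on which $\xi$ acts as zero. As $E$ is free over $A$, we have
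\[M\otimes^{\mathbf L}_ES\cong X\otimes^{\mathbf L}_AS .\]
The kernel and the cokernel of an endomorphism of a finite-dimensional space have the same dimension. Hence $H(E)$ and $H(M)$ are concentrated in degrees $0$ and $1$, with
\[\dim H_1(E)=\dim H_0(E)\leq C,\qquad\dim H_1(M)=\dim H_0(M)\leq rC .\]
Moreover $\dim S\leq C$. So only finitely many triples of graded dimensions occur, and we may fix one.

By Kadeishvili's theorem and its version for modules \cite{Kel}, there is an $A_\infty$-algebra structure on $H(E)$ with a quasi-isomorphism to $E$, and there are $A_\infty$-module structures on $H(M)$ and $S$ which are quasi-isomorphic to the restrictions of $M$ and $S$. These quasi-isomorphisms induce a quasi-isomorphism of unreduced bar constructions, as one sees from the filtration by tensor length, which is finite in each degree. Hence the complex
\begin{equation}\label{eq:bar}
\bigoplus_{p\geq0}H(M)\otimes\big(H(E)[1]\big)^{\otimes p}\otimes S
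\end{equation}
computes $\Tor^A_*(X,S)$. Here the shift raises homological degrees by one, so \eqref{eq:bar} is finite-dimensional in each degree.

The operation $m_i$ has degree $i-2$. Since all spaces are concentrated in degrees $0$ and $1$, it vanishes for $i\geq4$. So the $A_\infty$-structures on spaces of the given dimensions are the points of an affine scheme $\mathcal Y$ of finite type over $\ZZ$, defined by the Stasheff identities. The bar construction is a complex of finitely generated free modules over its coordinate ring.

Let $\mathcal U_j\subseteq\mathcal Y$ be the set of points at which the fibre of this complex is exact in degree $j$. It is open by semicontinuity of rank. Since $\mathcal Y$ is noetherian, there is $B$ with
\[\bigcup_{j\geq0}\mathcal U_j=\mathcal U_0\cup\dots\cup\mathcal U_B .\]
If $\pdim(X)<\infty$, then the point defined by $(A,z,X)$ lies in the left hand side. So $\Tor_j^A(X,A/J)=0$ for some $j\leq B$, and hence $\pdim(X)\leq B$.
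\end{proof}

\begin{remark}
The dependence on $r$ cannot be removed from Proposition \ref{prop:koszul}, even for $z=0$, because there is a finite-dimensional algebra of infinite finitistic dimension \cite{OAI}.
\end{remark}

\subsection{Tame algebras}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
Part (a) follows from Theorem \ref{thm:central} and Proposition \ref{prop:koszul}, with $P(n,r)=B(C(n),r)$.

For (b), let $z$ be as in Theorem \ref{thm:central}. The socle of $A_A$ is annihilated by $z$, so its dimension is at most $\dim A/zA\leq C(n)$. Hence the dual of $A_A$ is a left $A$-module generated by $C(n)$ elements, and its projective dimension is $\idim(A_A)$. Applying Proposition \ref{prop:koszul} to the opposite algebra, we may take $I(n)=B(C(n),C(n))$.
\end{proof}

Recall that $\domdim(A)$ is the least $i$ such that the $i$-th term of the minimal injective resolution of $A_A$ is not projective.

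\begin{corollary}\label{cor:domdim}
Let $A$ be a basic tame algebra with at most $n$ simple modules. If $0<\idim(A_A)<\infty$, then $\domdim(A)\leq I(n)$.
\end{corollary}

\begin{proof}
The last nonzero term of the minimal injective resolution is not projective, since otherwise the last map would split. So $\domdim(A)\leq\idim(A_A)$, and Theorem \ref{thm:pd}(b) applies.
\end{proof}

\begin{corollary}
Let $M$ be a basic $d$-cluster tilting module with $n$ indecomposable summands over an algebra which is not semisimple. If $\End(M)$ is tame, then $d<G(n)$.
\end{corollary}

\begin{proof}
The algebra $\Gamma=\End(M)$ is not semisimple and has $n$ simple modules. By the higher Auslander correspondence \cite{Iya} we have $\gldim(\Gamma)\leq d+1\leq\domdim(\Gamma)$. As in the previous proof, $\domdim(\Gamma)\leq\gldim(\Gamma)$. Now apply Theorem \ref{thm:tame gldim}.
\end{proof}

\begin{corollary}
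Fix $n$. Only finitely many matrices occur as Cartan matrices of tame algebras of finite global dimension with $n$ simple modules. Over a given field, only finitely many basic representation-finite algebras of finite global dimension have $n$ simple modules, up to isomorphism.
\end{corollary}

\begin{proof}
The entries of the Cartan matrix add up to the dimension of the basic algebra, which is at most $D(n)$. The second statement follows because there are only finitely many isomorphism classes of representation-finite algebras of each dimension \cite{BGRS}.
\end{proof}

\section{Concrete examples}\label{sec:examples}

\begin{example}
Let $A$ be a Nakayama algebra whose quiver is an oriented cycle with $n$ vertices, and let $z$ be the sum of all paths of length $n$. Then $z$ is central and $zA=J^n$, so $\dim A/zA\leq n^2$. Among Nakayama algebras with $n$ simple modules the finite global dimension $2n-2$ is attained \cite{Gus}. Hence $G(n)\geq2n-2$.
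\end{example}

The next example shows that bounded width is not enough for Theorem \ref{thm:central}.

\begin{example}\label{ex:quantum}
Let $q\in k$ be nonzero and not a root of unity, and let
\[A=k\langle x,y\rangle/(x^m,\;y^2,\;yx-qxy),\qquad m\geq2 .\]
The elements $x^i$ and $x^iy$ with $0\leq i<m$ form a basis, and $A$ has width $2$. We have $[y,x^i]=(q^i-1)x^iy$ and $[x^iy,x]=(q-1)x^{i+1}y$. So the centre of $A$ is spanned by $1$ and $x^{m-1}y$, and $\dim A/zA\geq2m-1$ for every central element $z\in J$.

The limit of these algebras is $\La=K\langle\!\langle x,y\rangle\!\rangle/(y^2,\,yx-qxy)$. It has the branch $\La\to K[[x]]$, and every branch vanishes on the nilpotent ideal $(y)$. Thus $N=(y)$ has square zero and is infinite-dimensional. It is Proposition \ref{prop:conormal} that excludes this behaviour for tame algebras.
\end{example}

Theorem \ref{thm:pd}(a) leaves the following question open.

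\begin{question}
Is the finitistic dimension of a tame algebra bounded in terms of its number of simple modules?
\end{question}

A positive answer would remove the assumption $\idim(A_A)<\infty$ from Corollary \ref{cor:domdim}.

\end{document}
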